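\documentclass[11pt]{amsart}
\usepackage{amssymb,tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{note}[thm]{Note}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathcal{C}}
\renewcommand{\S}{\mathbf{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tw}{tw}

\begin{document}

\title[Inflections of closed spherical curves]{Inflections, double points, and singularities\\ of closed spherical curves: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of Ghomi's sharp inequality $2(\cD+\cS)+\cI\geq 6$ for a closed spherical curve whose convex hull contains the origin. Here $\cD$ counts the pairs of coincident or antipodal points, $\cS$ the singularities, and $\cI$ the inflections. We also obtain its two companion inequalities, which extend the theorems of Segre and M\"obius, and the resulting estimates for parallel tangent lines, inflections, and vertices of space curves. The proof locates points where the geodesic curvature has alternating signs by touching the curve with circles. It needs no curve shortening flow, desingularization, or surgery.
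\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Three kinds of special points are attached to a regular closed curve in $\R^3$: its \emph{inflections}, where the curvature is zero, its \emph{vertices}, where the torsion is zero, and the pairs of points with parallel tangent lines. Ghomi \cite{ghomi} showed that these cannot all be scarce, and our aim is to give a short proof of his result. Call two parallel tangent lines \emph{concordant} if the unit tangent vectors agree. Call a vertex \emph{genuine} if it is an isolated zero of the torsion across which the sign changes.

\begin{thm}[{\cite[Thm.~1.1]{ghomi}}]\label{thm:space}
Suppose that a regular closed $\C^3$ curve in $\R^3$ has $\cI$ inflections, $\cV$ vertices, and $\cP$ pairs of points with parallel tangent lines, of which $\cP^+$ are concordant. Then
\[
2(\cP+\cI)+\cV\geq 6\qquad\text{and}\qquad 2(\cP^++\cI)+\cV\geq 4.
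\]
When the vertices are finite in number, it is enough to count the genuine ones.
\end{thm}

This is really a statement about the unit tangent vector $T$ of the curve. Indeed $T$ is a closed $\C^2$ curve in the sphere $\S^2$, and its integral with respect to the arclength of the space curve vanishes. So its convex hull contains the origin $o$. The zeros of $T'$ are the inflections of the space curve. Elsewhere the geodesic curvature of $T$ is the ratio of torsion to curvature. Finally, parallel tangent lines occur where $T(s)=\pm T(t)$, and concordant ones where $T(s)=T(t)$.

Thus Theorem \ref{thm:space} is contained in the next result. A point of a spherical curve is \emph{singular} if the velocity is zero there, and \emph{regular} otherwise. An \emph{inflection} is a regular point where the geodesic curvature is zero. It is \emph{genuine} if it is an isolated zero across which the sign changes.

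\begin{thm}[The Main Result {\cite[Thm.~1.2]{ghomi}}]\label{thm:main}
Suppose that the image $\Gamma$ of a $\C^2$ curve $\gamma\colon\S^1\to\S^2$ contains $o$ in its convex hull. Let $\gamma$ have $\cS$ singular points and $\cI$ inflections. Among the unordered pairs of distinct points $s,t\in\S^1$, let $\cD$ satisfy $\gamma(s)=\pm\gamma(t)$ and $\cD^+$ satisfy $\gamma(s)=\gamma(t)$. Then
\begin{align}
2(\cD+\cS)+\cI&\geq 6,\label{eq:1}\\
2(\cD^++\cS)+\cI&\geq 4,\label{eq:2}\\
2(\cD^++\cS)+\cI&\geq 6\quad\text{if }\Gamma=-\Gamma.\label{eq:3}
\end{align}
When the inflections are finite in number, it is enough to count the genuine ones.
\end{thm}

For simple regular curves, \eqref{eq:2} is due to Segre \cite{segre} and includes Arnold's tennis ball theorem \cite{arnold}, while \eqref{eq:3} is the theorem of M\"obius \cite{mobius} on three inflections in the projective plane. Weiner \cite{weiner} shortened Segre's argument, and Angenent \cite{angenent} treated the tennis ball and M\"obius theorems by curve shortening. Analogues for polygons were obtained by Gentil and Craizer \cite{gc} and Gentil \cite{gentil}, who use induction on the number of vertices together with cutting and pasting. The only proof of the full Theorem \ref{thm:main} that we know is the original one. It first removes the singularities, through a study of spirals, and then the double points, by surgery. The resulting curve is smoothed and moved into a hemisphere by the curve shortening flow, with the help of deep results of Grayson and Angenent.

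We work with the given curve instead. The only outside facts we need are Carath\'eodory's theorem on convex hulls, and that two paths in a disk must meet if their end points alternate on the boundary. Section \ref{sec:prelim} shows that a singular point may simply be counted as having both signs of curvature, which disposes of the singularities. Section \ref{sec:six} treats curves without antipodal points. There we take a shortest arc whose convex hull contains $o$. It lies in a hemisphere, so its antipodal image is a barrier in the opposite hemisphere, and in avoiding the barrier the curve acquires six alternating signs of curvature. Each double point destroys at most two of the sign changes. Section \ref{sec:twist} treats curves with antipodal points, which we use as poles, and finds the required signs at extrema of the longitude. The two cases are combined in Section \ref{sec:proof}.

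Several ingredients have precedents. Extremal subarcs in a hemisphere occur in the proof of Fenchel's lemma \cite{fenchel} given in \cite[Lem.~7.1]{ghomi}. Finding curvature between the points of contact with a supporting circle goes back to Jackson \cite{jackson} and Osserman \cite{osserman}, and is combined with Carath\'eodory's theorem in \cite[Sec.~3]{ghomi}. Our Lemmas \ref{lem:max} and \ref{lem:signs} are close to \cite[Lem.~2.1 and 3.1]{ghomi}. Great circles are rotated about antipodal points in the work of Thorbergsson and Umehara \cite{tu} on M\"obius's theorem. None of these results is assumed below. What appears to be new is the antipodal barrier, the comparison of twists in Section \ref{sec:twist}, and the direct accounting for singular and double points.

\begin{note}
The origin is allowed to lie on the boundary of the convex hull, double points may be tangential or singular, and the curve may spiral endlessly into a singular point. Our argument does not single out any of these cases. For the sharpness of the inequalities see \cite[Sec.~8]{ghomi}.
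\end{note}

\section{Preliminaries}\label{sec:prelim}

Here we fix our conventions and prove three small lemmas.

\subsection{Basic terminology}
Let $\gamma\colon\S^1\simeq\R/2\pi\to\S^2$ be a $\C^2$ curve with image $\Gamma$. An \emph{arc} is a closed proper subinterval of $\S^1$. A \emph{double pair} is a pair of distinct points $s,t\in\S^1$ with $\gamma(s)=\gamma(t)$. Until Section \ref{sec:proof} we assume that \emph{$\gamma$ has finitely many singular points, inflections, and double pairs}. We let $\cI$ be the number of \emph{genuine} inflections, and put
\[
\Sigma^+:=2(\cD^++\cS)+\cI.
\]

At a regular point the geodesic curvature is $k:=\det(\gamma,\gamma',\gamma'')/\|\gamma'\|^3$. So $k>0$ where $\gamma$ turns left, as seen from outside the sphere. We say that $t\in\S^1$ is \emph{positive}, or has sign $+$, if it is singular or $k(t)>0$. It is \emph{negative}, or has sign $-$, if it is singular or $k(t)<0$. Thus a singular point has both signs.

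\begin{lem}\label{lem:count}
Suppose that finitely many distinct points of $\S^1$ are each marked with a sign which they have, and that the marks change $m$ times around $\S^1$. Then $2\cS+\cI\geq m$.
\end{lem}
\begin{proof}
Consider the $m$ arcs which join consecutive points with opposite marks. If such an arc has no singular point, then $k$ is continuous on it, has finitely many zeros, and has opposite signs at the ends. So there is a genuine inflection in its interior. On the other hand, a singular point belongs to at most two of the arcs.
\end{proof}

\subsection{The maximum principle}
The following observation produces all the signs that we need.

\begin{lem}\label{lem:max}
Let $c$ be a regular point. Suppose that $\gamma$ maps a one-sided neighborhood $U$ of $c$ into the closed hemisphere to the left (resp.\ right) of its oriented tangent great circle at $c$. Then $k>0$ (resp.\ $k<0$) at points of $U\setminus\{c\}$ arbitrarily close to $c$.
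\end{lem}
\begin{proof}
By symmetry we may consider the left side. Parametrize $\gamma$ by arclength near $c$, and put $N:=\gamma\times\gamma'$, so that $\gamma''=kN-\gamma$. The function $f:=\langle\gamma,N(c)\rangle$ is nonnegative on $U$ and satisfies
\[
f(c)=f'(c)=0,\qquad f''=k\langle N,N(c)\rangle-f.
\]
Suppose that $k\leq 0$ near $c$ in $U$. Then $f$ is concave there, so $f\equiv 0$, and hence $k\equiv 0$. But $\gamma$ has only finitely many inflections.
\end{proof}

\subsection{Paths in a disk}
By a \emph{disk} we mean a closed topological disk in $\S^2$ or $\R^2$. The \emph{counterclockwise} direction of its boundary is the one which leaves the disk on the left. We use the following standard consequence of the Jordan curve theorem, which we call the \emph{crossing principle}: two paths in a disk intersect if their end points are four distinct boundary points which alternate along the boundary. It determines the direction in which a path can touch the boundary.

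\begin{lem}\label{lem:touch}
Let $\alpha\colon[a,b]\to\Delta$ be a path in a disk, and $a<c<b$. Suppose that $\alpha(a)$, $\alpha(c)$, $\alpha(b)$ are distinct points of $\partial\Delta$ in counterclockwise (resp.\ clockwise) order, $\partial\Delta$ is smooth near $\alpha(c)$, and $\alpha$ is $\C^1$ near $c$ with $\alpha'(c)\neq0$. Suppose also that
\begin{equation}\label{eq:nocross}
\alpha(s)\neq\alpha(t)\quad\text{whenever $s\leq c\leq t$ and $s\neq t$}.
\end{equation}
Then $\alpha'(c)$ is tangent to $\partial\Delta$ and points counterclockwise (resp.\ clockwise).
\end{lem}
\begin{proof}
Tangency holds because $\alpha$ stays in $\Delta$. Choose coordinates near $\alpha(c)$ in which $\Delta$ is the upper half plane. By \eqref{eq:nocross} the path visits $\alpha(c)$ only once, so its part in a small neighborhood of that point is a graph over the horizontal axis. For small $\epsilon>0$, drop vertical segments from $\alpha(c-\epsilon)$ and $\alpha(c+\epsilon)$ to points $u,v\in\partial\Delta$ respectively. Extend $\alpha|_{[a,c-\epsilon]}$ and $\alpha|_{[c+\epsilon,b]}$ by these segments. By \eqref{eq:nocross} we obtain disjoint paths, from $\alpha(a)$ to $u$ and from $v$ to $\alpha(b)$. If $\alpha'(c)$ pointed the wrong way, their end points would occur in the cyclic order $\alpha(a),v,u,\alpha(b)$, contrary to the crossing principle.
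\end{proof}

\section{Curves Without Antipodal Points}\label{sec:six}

In this section we prove the following result, and assume its hypotheses throughout.

\begin{thm}\label{thm:six}
If $o\in\conv(\Gamma)$ and $\Gamma\cap(-\Gamma)=\emptyset$, then $\Sigma^+\geq6$.
\end{thm}

\subsection{The barrier}
By Carath\'eodory's theorem, $o$ lies in the convex hull of at most four points of $\Gamma$. So $o\in\conv(\gamma(W))$ for some arc $W=[a,b]$, and by compactness we may choose $W$ to be as short as possible in $\S^1$. Then $o$ is not an interior point of $\conv(\gamma(W))$, or else $W$ could be trimmed. Hence $\gamma(W)$ lies in a closed hemisphere $H$, bounded by a great circle $C$, and $o\in\conv(\gamma(W)\cap C)$. Since $\Gamma$ has no antipodal points, Carath\'eodory's theorem in the plane of $C$ puts $o$ in the interior of a triangle with vertices in $\gamma(W)\cap C$. As $W$ is shortest, the vertices are
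\[
p_1=\gamma(a),\qquad p_2=\gamma(t_0),\qquad p_3=\gamma(b),\qquad\text{where } a<t_0<b.
\]

Call the counterclockwise direction of $C=\partial H$ \emph{east}. After a reflection of $\S^2$, which does not change $\Sigma^+$, we may assume that $p_1,p_2,p_3$ are in eastward order. Then so are the six points
\[
p_1,\ -p_3,\ p_2,\ -p_1,\ p_3,\ -p_2;
\]
see Figure \ref{fig:barrier}. Let $J_i$ be the component of $C\setminus\{-p_1,-p_2,-p_3\}$ which contains $p_i$. It is antipodal to the shorter open segment of $C$ between the other two vertices. In particular its length is less than $\pi$. Since $\Gamma$ avoids the points $-p_i$, the sets $F_i:=\gamma^{-1}(J_i)$ are compact, and they partition $\gamma^{-1}(C)$.

\begin{figure}[h]
\centering
\begin{tikzpicture}[xscale=0.85,yscale=0.9]
\draw (-1,0)--(11,0);
\draw[thick] (1,0) to[out=70,in=180] (2.6,1) to[out=0,in=180] (5,0) to[out=0,in=180] (7.4,1) to[out=0,in=110] (9,0);
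\draw[thick,dashed] (7,0) to[out=-70,in=180] (8.6,-1) to[out=0,in=180] (11,0);
\draw[thick,dashed] (-1,0) to[out=0,in=180] (1.4,-1) to[out=0,in=-110] (3,0);
\foreach \x in {1,5,9} \fill (\x,0) circle (2pt);
\foreach \x in {-1,3,7,11} \draw[fill=white] (\x,0) circle (2pt);
\node[below] at (1,0) {$p_1$};\node[below] at (5,0) {$p_2$};\node[below] at (9,0) {$p_3$};
\node[above] at (-1,0) {$-p_2$};\node[above] at (3,0) {$-p_3$};
\node[above] at (7,0) {$-p_1$};\node[above] at (11,0) {$-p_2$};
\node at (5,0.9) {$\gamma(W)$};\node at (11,-0.85) {$-\gamma(W)$};
\draw[|-|] (-0.95,-1.4)--(2.95,-1.4) node[midway,below] {$J_1$};
\draw[|-|] (3.05,-1.4)--(6.95,-1.4) node[midway,below] {$J_2$};
\draw[|-|] (7.05,-1.4)--(10.95,-1.4) node[midway,below] {$J_3$};
\end{tikzpicture}
\caption{The circle $C$ unrolled, with $H$ above it and east to the right.}
\label{fig:barrier}
\end{figure}

\begin{lem}\label{lem:barrier}
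We have $W\cap F_1=\{a\}$ and $W\cap F_3=\{b\}$. Moreover, no path in $\Gamma\cap(-H)$ joins $J_i$ to $J_j$ for $i\neq j$.
\end{lem}
\begin{proof}
If $t\in F_1$, then $o\in\conv\{\gamma(t),p_2,p_3\}$. For $a<t\leq b$ this contradicts the choice of $W$. The case of $F_3$ is the same. Next, the end points of $J_i$ are joined by a part of $-\gamma(W)$, which lies in the disk $-H$. By the crossing principle, any path in $-H$ from $J_i$ to $J_j$ meets $-\gamma(W)$, and so cannot lie in $\Gamma$.
\end{proof}

\subsection{Bridges and passes}
A \emph{bridge} of type $ij$, where $i\neq j$, is an arc which begins in $F_i$, ends in $F_j$, and has no point of $\gamma^{-1}(C)$ in its interior. By Lemma \ref{lem:barrier}, $\gamma$ maps the interior of a bridge into the interior of $H$. There are finitely many bridges, because the $F_i$ are at positive distance from each other, and there are at least three. Between two consecutive bridges lies a \emph{stay}. This is an arc, possibly a single point, which meets only one of the $F_i$ and has its ends there.

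A \emph{pass} of type $ij\ell$, where $i,j,\ell$ are distinct, is the union of two consecutive bridges, of types $ij$ and $j\ell$, and the stay between them. By Lemma \ref{lem:barrier}, $W$ is a pass of type $123$. A bridge or pass is \emph{eastward} or \emph{westward} according to whether the indices in its type increase or decrease by $1$ modulo $3$. We assign signs as follows:
\[
\begin{array}{c|cc}
 & \text{eastward} & \text{westward}\\ \hline
\text{bridge} & - & +\\
\text{pass} & + & -
\end{array}
\]

The \emph{base} of a bridge of type $ij$ is the segment of $C$ which joins the images of its ends and avoids the third interval $J_\ell$. The bridge is \emph{short} if its base has length less than $\pi$, and \emph{long} otherwise. We say that a double pair \emph{obstructs}
\begin{enumerate}
\item[(a)] a short bridge, if it lies in the interior of that bridge;
\item[(b)] a pass, if it lies in the interior of that pass, but not in the interior of a single bridge;
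\item[(c)] a long bridge $B$, if it has one point in $W$ and the other in $B\setminus W$.
\end{enumerate}

\begin{lem}\label{lem:long}
The two bridges of $W$ are short, and every long bridge is obstructed.
\end{lem}
\begin{proof}
The base of the first bridge of $W$ runs east from $p_1$ and stops before $-p_1$. The base of the second starts after $-p_3$ and runs east to $p_3$. So both are short.

Let $B$ be a long bridge between $F_i$ and $F_j$, and $\ell$ be the third index. The base of $B$ is not contained in the shorter segment between $p_i$ and $p_j$. So its interior contains one of these points, say $p_i$, while $p_\ell$ lies outside the base. Let $W'$ be the one among $[a,t_0]$, $[t_0,b]$, $[a,b]$ whose image joins $p_i$ and $p_\ell$. The crossing principle in $H$ gives $s\in W'$ and $t\in B$ with $\gamma(s)=\gamma(t)$. Suppose that $t\in W$. Then $t$ is a common end of $B$ and $W$, and $s=t$ by Lemma \ref{lem:barrier}. So $t$ is a common end of $B$ and $W'$. This is impossible, since neither $p_i$ nor $p_\ell$ is an end of the base. Hence $\{s,t\}$ obstructs $B$.
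\end{proof}

\begin{lem}\label{lem:signs}
An unobstructed bridge has a point of its assigned sign in its interior. An unobstructed pass has a point of its assigned sign in every neighborhood of its stay.
\end{lem}
\begin{proof}
Let $J\subset C$ be an open segment of length less than $\pi$, and $H'$ be either $H$ or $-H$. Take the half plane which contains $J$ and is bounded by the line through the ends of $J$. Rotate it about that line toward $H'$, through an angle $\phi\in[0,\pi]$. It cuts out circular segments $J^\phi$ which sweep $H'$, from $J^0=J$ to $J^\pi=C\setminus\overline J$. Thus $\phi$ is a continuous function on $H'$ minus the ends of $J$. Let $\Delta_\lambda\subset H'$ be the closed region between $J$ and $J^\lambda$.

The origin lies in the half plane at angle $\pi$. So, for $0<\lambda<\pi$, the plane of $J^\lambda$ separates $\Delta_\lambda$ from $o$. This means that $\Delta_\lambda$ lies in a cap smaller than a hemisphere, whose boundary contains $J^\lambda$. In particular, $\Delta_\lambda$ lies on one side of each great circle tangent to $J^\lambda$. We now treat eastward bridges and passes. For westward ones, reverse the direction of $\gamma$.

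Let $B=[s,t]$ be an unobstructed eastward bridge. It is short by Lemma \ref{lem:long}, and $\gamma$ is injective on it. Let $J$ contain its base, and $H':=H$. The maximum $\lambda$ of $\phi\circ\gamma$ on $B$ lies in $(0,\pi)$, and is attained at an interior point $c$. Then $\gamma(B)$ lies in the disk $\Delta_\lambda$, and $\gamma(s),\gamma(c),\gamma(t)$ are in clockwise order on its boundary. If $c$ is singular, then it is negative. Otherwise, by Lemma \ref{lem:touch}, $\Delta_\lambda$ lies to the right of $\gamma$ at $c$, and Lemma \ref{lem:max} gives negative points near $c$.

Next let $P=[s,t]$ be an unobstructed eastward pass, whose stay $M$ meets $F_i$. Put $J:=J_i$ and $H':=-H$. The set $\gamma(M)\cap H'$ is compact and nonempty, and meets $C$ only in $J$. So $\phi$ has a maximum $\lambda\in[0,\pi)$ on this set, attained at $\gamma(c)$ for some $c\in M$. Then $\gamma(P)$ lies in the disk $\Delta:=H\cup\Delta_\lambda$, whose boundary is $C$ with $J$ replaced by $J^\lambda$. The points
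\[
\gamma(s)\in J_{i-1},\qquad \gamma(c)\in J^\lambda,\qquad \gamma(t)\in J_{i+1}
\]
are in counterclockwise order on $\partial\Delta$. No double pair in $P$ involves $s$ or $t$, since these are the only points of $P$ in $F_{i-1}$ and $F_{i+1}$. So a double pair violating \eqref{eq:nocross} would obstruct $P$. If $c$ is singular, then it is positive. Otherwise, by Lemma \ref{lem:touch}, $\gamma'(c)$ points counterclockwise along $\partial\Delta$. So, near $\gamma(c)$, the disk $\Delta$ lies to the left of the tangent great circle; this holds also for $\lambda=0$, when $\Delta=H$. Lemma \ref{lem:max} now gives positive points arbitrarily close to $c$.
\end{proof}

\subsection{Six alternating signs}
It remains to select six bridges and passes, and to see how many of them can be obstructed.

\begin{proof}[Proof of Theorem \ref{thm:six}]
We start a list with the first bridge of $W$, the pass $W$, and the second bridge of $W$. Their signs are $-,+,-$. We add three more terms, with signs $+,-,+$, as follows.

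\emph{Case 1: there is a pass $Q$ of type $321$.} We add the first bridge of $Q$, the pass $Q$, and its second bridge. Note that the interior of $Q$ is disjoint from $W$.

\emph{Case 2: there is no such pass.} Let $B$ be the first bridge after $W$ which ends in $F_1$. From the second bridge of $W$ until just before $B$, the types alternate between $23$ and $32$. Since $321$ does not occur, $B$ is the second bridge of a pass $P$ of type $231$. Symmetrically, the last bridge before $W$ which begins in $F_3$ is the first bridge of a pass $P'$ of type $312$. That bridge is $B$ or comes after $B$, because $B$ begins in $F_3$. We add $P$, $B$, and $P'$.

In both cases the six terms alternate in sign. If we represent each bridge by its interior and each pass by its stay, they are also disjoint and in cyclic order on $\S^1$.

We claim that a double pair obstructs at most one term of the list, or else two consecutive terms. A pair of kind (a) obstructs nothing but its own bridge. A pair of kind (b) obstructs only one pass, because the interiors of two passes share at most the interior of one bridge. Now take a pair of kind (c). It does not lie in the interior of $W$ or of $Q$. So in Case 2 it obstructs $B$ and at most one of its neighbors $P$, $P'$. In Case 1 it could obstruct two terms only if the bridges of $Q$ were both long and had a common end. But if they have a common end, their bases are adjacent and have total length less than $2\pi$, so one of them is short. This proves the claim.

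Deleting one term, or two consecutive terms, from a cyclic sequence of signs lowers the number of sign changes by at most $2$. Indeed that number is even, and it drops by at most $3$. So the unobstructed terms of our list display at least $6-2\cD^+$ sign changes. By Lemma \ref{lem:signs}, these terms yield distinct points of $\S^1$ with the same signs and in the same cyclic order. Hence $2\cS+\cI\geq 6-2\cD^+$ by Lemma \ref{lem:count}.
\end{proof}

\section{Curves With Antipodal Points: The Theorems of Segre and M\"obius}\label{sec:twist}

Here we settle the remaining case. The condition $o\in\conv(\Gamma)$ now holds automatically.

\begin{thm}\label{thm:four}
If $\Gamma\cap(-\Gamma)\neq\emptyset$, then $\Sigma^+\geq4$. If $\Gamma=-\Gamma$, then $\Sigma^+\geq 6$.
\end{thm}

\subsection{The twist of an arc}
Call an arc $A=[a,b]$ \emph{polar} if $\gamma$ is injective on $A$, the points $a$ and $b$ are regular, and $\gamma(b)=-\gamma(a)$. Let $\rho$ be the distance from $\gamma(a)$, and $\theta$ be the longitude, measured counterclockwise about $\gamma(a)$. Since $\gamma$ has tangent directions at $a$ and $b$, it lifts to a continuous injective path
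\[
(\rho,\theta)\colon A\to[0,\pi]\times\R.
\]
This path runs from the left side of the strip to the right side, and touches the sides only at its ends. The \emph{twist} of $A$ is
\[
\tw(A):=\theta(b)-\theta(a).
\]
Reversing the direction of the arc does not change the twist, since it interchanges the ends and also reverses the sense of $\theta$. Note that $\theta$ is not constant, because $\gamma$ has finitely many inflections and singular points. We say that $A$ \emph{displays} a sequence of signs if its interior contains distinct points with those signs, in that order.

\begin{lem}\label{lem:twist}
A polar arc $A=[a,b]$ displays $(+,-)$ if $\tw(A)\geq0$, and $(-,+)$ if $\tw(A)\leq0$. If $\tw(A)=0$, then it displays $(+,-,+)$ when $\max\theta>\theta(a)$, and $(-,+,-)$ when $\min\theta<\theta(a)$.
\end{lem}
\begin{proof}
Suppose that $\theta$ has a local maximum (resp.\ minimum) at a regular point $c\in A$, where $\gamma$ is heading from $\gamma(a)$ toward $\gamma(b)$ along the meridian $\theta=\theta(c)$. Then, near $c$, the arc lies to the right (resp.\ left) of that meridian. So by Lemma \ref{lem:max} there are negative (resp.\ positive) points in the interior of $A$ arbitrarily close to $c$. The condition on the direction is automatic at $c=a$ and $c=b$. The conclusion is trivial if $c$ is singular. At the remaining points we check the direction by Lemma \ref{lem:touch}.

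Let $m$ be a maximum point of $\theta$ on $A$. If it is a regular interior point, consider the rectangle $[0,\pi]\times[\min\theta,\theta(m)]$. The lift of $A$ starts on the left side, touches the top at $m$, and ends on the right side. This order is clockwise, so $\rho'(m)>0$. Thus in all cases there are negative points arbitrarily close to $m$.

Suppose that $\theta(a)<\theta(m)$, and let $n<m$ be a minimum point of $\theta$ on $[a,m]$. If $n$ is regular and $n\neq a$, consider the rectangle $[0,\pi]\times[\theta(n),\theta(m)]$. The lift of $[a,m]$ starts on the left side, touches the bottom at $n$, and ends on the top. This order is counterclockwise, so $\rho'(n)>0$. Thus in all cases there is a positive point in $(a,m)$. Similarly, if $\theta(b)<\theta(m)$, then there is a positive point in $(m,b)$. Here the order is top, bottom, right side, which is again counterclockwise.

So $A$ displays $(+,-)$ if $\tw(A)>0$, and $(-,+)$ if $\tw(A)<0$. It displays $(+,-,+)$ if $\tw(A)=0$ and $\max\theta>\theta(a)$. A reflection in the plane of a meridian reverses $\theta$ and $k$, and gives the statement about $(-,+,-)$. Finally, if $\tw(A)=0$, then one of these two triples occurs, and each contains both $(+,-)$ and $(-,+)$.
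\end{proof}

\begin{lem}\label{lem:equal}
Suppose that $\gamma$ is injective, and $a$, $b$ are regular points with $\gamma(b)=-\gamma(a)$. Then the two arcs $A$, $A'$ from $a$ to $b$ and from $b$ to $a$ have the same twist.
\end{lem}
\begin{proof}
Reverse $A'$, so that both arcs start at $a$. Their longitudes at $a$ differ by $\pi$ modulo $2\pi$, and the same holds at $b$. Take two lifts of $A$ which differ by $2\pi$ in $\theta$, and the lift of $A'$ which starts midway between them. It is disjoint from both. By the crossing principle in a tall rectangle, it also ends between them, and therefore midway between them.
\end{proof}

\subsection{Simple curves}
We prove Theorem \ref{thm:four} first for $\cD^+=0$. Let $\gamma(b)=-\gamma(a)$. If $a$ and $b$ are both regular, then by Lemmas \ref{lem:twist} and \ref{lem:equal} the arcs $A$ and $A'$ both display $(+,-)$ or both display $(-,+)$. So $\Sigma^+\geq4$ by Lemma \ref{lem:count}. If $a$ and $b$ are both singular, then $\Sigma^+\geq2\cS\geq4$.

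If only one of them, say $a$, is singular, we shift the poles slightly. Let $U$ be a small arc about $b$ on which $\gamma$ is regular and $k\neq0$, except possibly at $b$. Let $\chi$ be a smooth function supported in the interior of $U$ and equal to $1$ near $b$. For a regular point $a'$ close to $a$, let $e^X$ be a small rotation which takes $\gamma(b)$ to $-\gamma(a')$, and put
\[
\widetilde\gamma(t):=e^{\chi(t)X}\gamma(t).
\]
As $a'\to a$, we have $\widetilde\gamma\to\gamma$ in the $\C^2$ norm. Further, $\widetilde\gamma$ agrees with $\gamma$ off $U$, and is congruent to $\gamma$ near $b$. So, for $a'$ close to $a$, the curve $\widetilde\gamma$ is injective, and has the same singular points and the same sign of $k$ as $\gamma$. Its regular points $a'$ and $b$ have antipodal images, so again $\Sigma^+\geq4$.

Now suppose that $\Gamma=-\Gamma$. Since $\cS$ is finite, we may choose $a$ and $b$ to be regular. The antipodal map cannot take $\gamma(A)$ to itself, for it would then have a fixed point. So $\gamma(A')=-\gamma(A)$. This map reverses the orientation of $\S^2$. Hence the longitude function of $A'$ is the negative of that of $A$, up to an additive constant and an increasing change of parameter. By Lemma \ref{lem:equal}, both twists are then zero. By Lemma \ref{lem:twist}, one of the arcs displays $(+,-,+)$ and the other $(-,+,-)$. Thus $\Sigma^+\geq6$ by Lemma \ref{lem:count}.

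\subsection{Curves with double pairs}
It remains to prove Theorem \ref{thm:four} for $\cD^+\geq1$. By Lemmas \ref{lem:twist} and \ref{lem:count}, if $\cS=0$ and there is a polar arc, then $\cI\geq2$.

Let $\gamma(b)=-\gamma(a)$. If $\cS\geq1$, then $\Sigma^+\geq4$, so suppose that $\cS=0$. If one of the two arcs bounded by $a$ and $b$ is polar, then $\cI\geq 2$. Otherwise each of them contains a double pair, and $\cD^+\geq2$. Either way $\Sigma^+\geq4$.

Finally let $\Gamma=-\Gamma$, and $p$ be the image of a double pair. Since $\cD^+$ is finite, $\Gamma$ is a finite graph, in which $2n$ branches issue from a point with $n$ preimages. The antipodal map is a homeomorphism of $\Gamma$, so $-p$ is also the image of a double pair. Thus $\cD^+\geq2$, and again we may suppose that $\cS=0$. Take an arc from $\gamma^{-1}(p)$ to $\gamma^{-1}(-p)$ whose interior avoids both sets. If it is polar, then $\cI\geq2$. Otherwise it contains a third double pair. Either way $\Sigma^+\geq6$, and Theorem \ref{thm:four} is proved.\qed

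\section{Proof of the Main Result}\label{sec:proof}

If $\gamma$ has infinitely many singular points, inflections, or double pairs, then Theorem \ref{thm:main} is trivial. Otherwise the preceding sections apply, with $\cI$ the number of genuine inflections.

If $\Gamma\cap(-\Gamma)=\emptyset$, then $\cD=\cD^+$, and Theorem \ref{thm:six} gives both \eqref{eq:1} and \eqref{eq:2}. If $\Gamma\cap(-\Gamma)\neq\emptyset$, then Theorem \ref{thm:four} gives \eqref{eq:2}. In this case $\cD\geq\cD^++1$, so \eqref{eq:1} follows as well. Inequality \eqref{eq:3} is the second assertion of Theorem \ref{thm:four}.\qed

\begin{note}
At the singular points we used only the continuity of $\gamma$. So Theorem \ref{thm:main} holds for every continuous closed curve which is $\C^2$ and regular outside a set of $\cS$ points. In particular, corners are allowed.
\end{note}

\begin{thebibliography}{99}

\bibitem{angenent}
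S.~Angenent, \emph{Inflection points, extatic points and curve shortening}, in Hamiltonian systems with three or more degrees of freedom, Kluwer, Dordrecht, 1999, 3--10.

\bibitem{arnold}
V.~I. Arnold, \emph{Topological invariants of plane curves and caustics}, University Lecture Series 5, Amer. Math. Soc., Providence, RI, 1994.

\bibitem{fenchel}
W.~Fenchel, \emph{\"Uber Kr\"ummung und Windung geschlossener Raumkurven}, Math. Ann. \textbf{101} (1929), 238--252.

\bibitem{gentil}
S.~P. Gentil, \emph{New four-vertex type theorems for spherical polygons}, arXiv:2404.08077.

\bibitem{gc}
S.~P. Gentil and M.~Craizer, \emph{A discrete analog of Segre's theorem on spherical curves}, arXiv:2208.04454.

\bibitem{ghomi}
M.~Ghomi, \emph{Tangent lines, inflections, and vertices of closed curves}, Duke Math. J. \textbf{162} (2013), 2691--2730; arXiv:1201.1515.

\bibitem{jackson}
S.~B. Jackson, \emph{Vertices for plane curves}, Bull. Amer. Math. Soc. \textbf{50} (1944), 564--578.

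\bibitem{mobius}
A.~F. M\"obius, \emph{\"Uber die Grundformen der Linien der dritten Ordnung}, Gesammelte Werke II, Hirzel, Leipzig, 1886.

\bibitem{osserman}
R.~Osserman, \emph{The four-or-more vertex theorem}, Amer. Math. Monthly \textbf{92} (1985), 332--337.

\bibitem{segre}
B.~Segre, \emph{Alcune propriet\`a differenziali in grande delle curve chiuse sghembe}, Rend. Mat. (6) \textbf{1} (1968), 237--297.

\bibitem{tu}
G.~Thorbergsson and M.~Umehara, \emph{Inflection points and double tangents on anti-convex curves in the real projective plane}, Tohoku Math. J. (2) \textbf{60} (2008), 149--181.

\bibitem{weiner}
J.~L. Weiner, \emph{Global properties of spherical curves}, J. Differential Geom. \textbf{12} (1977), 425--434.

\end{thebibliography}

\end{document}
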